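\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\vskip .1cm {\it Step #1.}}
\allowdisplaybreaks

\title[Occupation time large deviations in asymmetric exclusion]{Occupation time large deviations in asymmetric exclusion: a transience criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the simple exclusion process on $\Z^d$ with an arbitrary translation-invariant jump law $p$, in equilibrium at density $\rho\in(0,1)$. We study the occupation time of a site up to time $t$, and more generally the time integral of a monotone local function. Large deviations of these quantities have been understood for symmetric $p$.

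With no symmetry, range or moment assumption, we show that the deviation probabilities decay exponentially in $t$ if and only if the random walk with step law $p$ is transient. In that case a full large deviation principle holds in scale $t$. Its rate function is convex, vanishes only at the mean, and is the decreasing limit of the Donsker--Varadhan rate functions of finite systems with reservoirs. The result covers every exclusion process with a drift, in every dimension and at every density, including $\rho=1/2$ in $d=1,2$.
\end{abstract}

\maketitle

\section{Introduction}

In the simple exclusion process on $\Z^d$, each particle attempts jumps at rate one with displacement law $p$, and an attempt succeeds only when the target site is vacant. To be precise, let $p$ be a probability on $\Z^d$ with $p(0)=0$, and let $\Omega=\{0,1\}^{\Z^d}$. The process $\{\eta_t:t\geq0\}$ has generator
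\[
Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\big(f(\eta^{x,y})-f(\eta)\big),
\]
acting on local functions. Here $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ interchanged.

Fix $\rho\in(0,1)$. The Bernoulli product measure $\nu=\nu_\rho$ is invariant. The time reversal of the stationary process is the exclusion process with jump law $p^*(z)=p(-z)$, whose generator we call $L^*$; see \cite{KL}, \cite{Liggett}. We write $\P$ and $\E$ for probability and expectation starting from $\nu$, and $\mu(f)$ for the integral of $f$ against a measure $\mu$.

Our subject is the additive functional
\[
A_t=\int_0^tV(\eta_s)\,ds,
\]
where $V$ is local and increasing for the coordinatewise order on $\Omega$. The main example is $V(\eta)=\eta(0)$, the occupation time of the origin. We ask when a deviation of $A_t/t$ from $\nu(V)$ is exponentially unlikely, and at what rate. Since particles are conserved, there is no spectral gap, and the general Donsker--Varadhan theory does not answer either question. We answer both for every $p$.

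We call $p$ transient or recurrent according to the behavior of the random walk with step law $p$. In particular, $p$ is transient when it has a nonzero mean. We write $p^{\rm s}=(p+p^*)/2$ for its symmetrization.

\medskip
\noindent{\bf Plan of the article.}
Earlier work is recalled in Section \ref{sec:earlier}, finite systems are introduced in Section \ref{sec:finite}, and the arguments are outlined in Section \ref{sec:discussion}. The results are stated in Section \ref{sec:results}, and tools are collected in Section \ref{sec:prelim}. Lower and upper bounds on the deviation probabilities are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Two estimates stated in Section \ref{sec:prelim} are proved in Sections \ref{sec:current} and \ref{sec:density}.

\subsection{Symmetric systems, and variances in asymmetric ones}
\label{sec:earlier}
Occupation time large deviations were first studied for independent walks by Cox and Griffeath \cite{CG}. For symmetric nearest-neighbor exclusion, Landim \cite{Landim} found the scales $\sqrt t$, $t/\log t$ and $t$ in dimensions $1$, $2$ and $d\geq3$, and proved large deviation principles for $d\neq2$. The planar case was completed by Chang, Landim and Lee \cite{CLL}. For symmetric $p$, the rate in scale $t$ is given by a Dirichlet form, and it vanishes when $p$ is recurrent; see \cite[Section 2.1]{GHM}. Concentration inequalities for the symmetric process are in \cite{RV}. Large deviations for additive functionals of symmetric zero-range processes in $d=1$ were recently obtained in \cite{ST}.

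For asymmetric $p$, the literature concerns variances and central limit theorems. When $p$ has finite range and a drift, the variance of the occupation time is $O(t)$ if $\rho\neq1/2$ or $d\geq3$ \cite{Bernardin}, \cite{SS}, \cite{Sethuraman}. For $\rho=1/2$ and $d=1$ it is superdiffusive \cite{Bernardin}. Power-law jumps are treated in \cite{BGS}, apart from some exceptional exponents.

To our knowledge, no large deviation principle for $A_t$ has appeared when $p$ is asymmetric. The Feynman--Kac bound by the symmetric part of $L$ (cf.\ \cite[Appendix 1]{KL}) gives exponential upper bounds when $p^{\rm s}$ is transient, but no matching lower bound. For finite range $p$ in $d=1,2$, it gives nothing in scale $t$.

\subsection{Finite systems with reservoirs}
\label{sec:finite}
For a finite $B\subset\Z^d$, let $\Omega_B=\{0,1\}^B$. Functions on $\Omega_B$ are also viewed as functions on $\Omega$. Define
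\begin{equation}
\label{eq:LB}
L_Bf=\nu\big(Lf\,\big|\,\eta(x),x\in B\big),\qquad f:\Omega_B\to\R.
\end{equation}
This is the generator of exclusion on $B$ in which each site outside $B$ acts as a reservoir of density $\rho$. It leaves $\nu$ invariant, and its adjoint $L_B^*$ is built in the same way from $p^*$.

For $W:\Omega_B\to\R$, let $\Lambda_B(W)$ be the Perron eigenvalue of the matrix $L_B+W$. For a probability $\mu$ on $\Omega_B$, the Donsker--Varadhan functional is
\begin{equation}
\label{eq:DV}
J_B(\mu)=\sup_{u>0}\ -\mu\Big(\frac{L_Bu}{u}\Big).
\end{equation}
If $V$ depends only on sites of $B$, the rate function of $A_t/t$ in the finite system is
\[
I_B(a)=\min\{J_B(\mu):\mu(V)=a\},
\]
with $\min\emptyset=\infty$.

\subsection{Discussion of main results}
\label{sec:discussion}
There are three parts to the argument.

\vskip .1cm
{\it Existence of the rate (Theorem \ref{thm:rate}).}
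The process and its time reversal are both attractive. Hence, given the present configuration, the past and the future of $A$ both depend monotonically on it, and tail probabilities are supermultiplicative. This device appears for hitting times in the work of Asselah, Dai Pra and Castell \cite{AC}, \cite{AD}. Correlation inequalities are also used to obtain pressures for random fields in \cite{LS}, and for a tagged particle in \cite[Section 1.1]{SV}.

We show further that replacing the outside of $B$ by reservoirs can only lower the exponential moments of $A_t$, a comparison in the spirit of the censoring inequality \cite{PW}. As a result, the limits in time and in volume may be exchanged.

\vskip .1cm
{\it Transient $p$ (Theorem \ref{thm:transient}).}
The main work is to bound $I_B$ from below uniformly in $B$. When $p^{\rm s}$ is recurrent, the density at the origin can be changed with an arbitrarily small Dirichlet form, so the asymmetry has to be used. We test \eqref{eq:DV} with the Green function of the {\it unsymmetrized} walk. This shows that, under a measure of small cost, the local flux $\eta(x)(1-\eta(x+\ee))$ has mean close to $\rho(1-\rho)$, where $\ee$ is a fixed allowed jump.

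At $\rho=1/2$, the flux determines the density. For $\rho<1/2$ it does not, since a jam of density $1-\rho$ carries the same flux. We rule out long jams by comparison with the system at density $1/2$, and we control short ones by a queueing inequality.

\vskip .1cm
{\it Recurrent $p$ (Theorem \ref{thm:recurrent}).}
Here we tilt $\nu$ by the equilibrium potential of the reversed walk, and pair the result with the square root of the Perron eigenfunction. The square root produces a positive term which absorbs the errors due to asymmetry. What remains is a capacity of the walk, which tends to zero. See \cite{GL} for capacities of nonreversible chains.

\section{Results}
\label{sec:results}
Unless stated otherwise, $V$ is a nonconstant increasing function of the sites in a finite set $U$. Let
\[
v_-=\min V,\qquad \bar v=\nu(V),\qquad v_+=\max V.
\]
Decreasing functions are covered by changing sign.

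\subsection{The rate function}
The first result holds for every jump law.

\begin{thm}[Existence and variational formula]
\label{thm:rate}
For each $\lambda\in\R$, $\Lambda_B(\lambda V)$ is nondecreasing in $B\supset U$, and
\begin{equation}
\label{eq:pressure}
\Lambda(\lambda):=\lim_{t\to\infty}\frac1t\log\E\big[e^{\lambda A_t}\big]
=\sup_{t>0}\frac1t\log\E\big[e^{\lambda A_t}\big]
=\lim_{B\uparrow\Z^d}\Lambda_B(\lambda V).
\end{equation}
The function $I(a)=\sup_\lambda\{\lambda a-\Lambda(\lambda)\}$ is convex and continuous on $[v_-,v_+]$, and infinite elsewhere. It satisfies
\begin{equation}
\label{eq:formula}
I(a)=\inf_{B\supset U}\ \min\{J_B(\mu):\mu(V)=a\},\qquad v_-<a<v_+.
\end{equation}
Moreover,
\begin{equation}
\label{eq:tails}
\begin{aligned}
\lim_{t\to\infty}\frac1t\log\P(A_t\geq at)&=-I(a)\quad\text{for }\bar v\leq a<v_+,\\
\lim_{t\to\infty}\frac1t\log\P(A_t\leq at)&=-I(a)\quad\text{for }v_-<a\leq\bar v.
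\end{aligned}
\end{equation}
\end{thm}

\subsection{The transience criterion}
Set $\beta=2$ if $\rho\neq1/2$ or if $p^{\rm s}$ is transient, and $\beta=4$ otherwise.

\begin{thm}[Transient $p$]
\label{thm:transient}
Suppose $p$ is transient. There is a $c>0$ such that
\begin{equation}
\label{eq:lowerI}
I(a)\geq c\,|a-\bar v|^\beta\qquad\text{for all }a\in\R.
\end{equation}
Also, $A_t/t$ satisfies the large deviation principle in scale $t$ with rate function $I$. That is, for closed $F\subset\R$ and open $O\subset\R$,
\begin{align*}
\limsup_{t\to\infty}\frac1t\log\P(A_t/t\in F)&\leq-\inf_FI,\\
\liminf_{t\to\infty}\frac1t\log\P(A_t/t\in O)&\geq-\inf_OI.
\end{align*}
\end{thm}

\begin{thm}[Recurrent $p$]
\label{thm:recurrent}
Suppose $p$ is recurrent. Then $I\equiv0$ on $[v_-,v_+]$. In particular, all the probabilities in \eqref{eq:tails} are $e^{-o(t)}$.
\end{thm}

\subsection{Behavior near the mean, and general local functions}
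The exponent $\beta=2$ in \eqref{eq:lowerI} is sharp. At density $1/2$, the rate function need not be quadratic.

\begin{prop}
\label{prop:order}
For every $p$, there is a $C<\infty$ with $I(a)\leq C(a-\bar v)^2$ on $[v_-,v_+]$.

Suppose that $d=1$, that $p$ is nearest-neighbor with $\gamma=p(1)-p(-1)\neq0$, and that $\rho=1/2$ and $V=\eta(0)$. Then, for $0<a<1$,
\begin{equation}
\label{eq:cubic}
I(a)\leq|\gamma|\,|1-2a|\,\big\{a\log(2a)+(1-a)\log(2(1-a))\big\}.
\end{equation}
The right side is asymptotic to $4|\gamma||a-1/2|^3$ as $a\to1/2$.
\end{prop}

The upper bounds extend to functions which are not monotone, and they hold at all times.

\begin{cor}
\label{cor:general}
Suppose $p$ is transient, and let $V$ be any local function. There are $c>0$ and $C<\infty$ such that, for all $t,\epsilon>0$,
\[
\P\big(|A_t-t\nu(V)|\geq\epsilon t\big)\leq4e^{-ct\epsilon^\beta}
\quad\text{and}\quad
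{\rm Var}(A_t)\leq Ct^{2-2/\beta}.
\]
In particular, the hitting time of any nonempty local event has an exponential tail.
\end{cor}

For $\rho\neq1/2$, this extends the linear variance bounds of \cite{Bernardin}, \cite{BGS}, \cite{SS} to all transient jump laws.

\begin{rem}\rm
We do not find the exact order of $I$ near $\bar v$ when $\beta=4$. In the setting of \eqref{eq:cubic}, it lies between $|a-1/2|^4$ and $|a-1/2|^3$. We also do not prove a large deviation lower bound when $V$ is not monotone.
\end{rem}

\section{Preliminaries}
\label{sec:prelim}
Throughout, fix $\ee\in\Z^d$ with $p(\ee)>0$. Constants $C$ may depend on $p$, $\ee$, $\rho$ and $V$. They never depend on the set $B$, the measure $\mu$, a base point $z$, or a block length $K$.

\subsection{Graphical construction}
\label{sec:graphical}
Place arrows from $x$ to $y$ at the times of independent Poisson processes of rate $p(y-x)$. At an arrow, the pair $(\eta(x),\eta(y))$ is replaced by $(\eta(x)\wedge\eta(y),\eta(x)\vee\eta(y))$. This constructs the process, and it preserves order.

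The chain generated by $L_B$ is built from the same arrows. If an arrow has one end outside $B$, the occupation at that end is taken to be $\one(\omega\leq\rho)$, where $\omega$ is an independent uniform variable attached to the arrow. This construction is monotone both in the initial state and in $\rho$. The chain is irreducible, since jumps by $\ee$ can empty $B$, and can then fill any prescribed subset.

Starting from $U$ at time $t$, go backward in time and add the other end of each arrow which touches the current set. Every site is touched at rate $2$, so the set reached at time $0$ is a.s.\ finite. If it lies in $B$, the two processes agree on $U$ during $[0,t]$. Write $\E^B$ for expectation for the finite chain started from $\nu$. It follows that
\begin{equation}
\label{eq:localize}
\lim_{B\uparrow\Z^d}\E^B\big[e^{\lambda A_t}\big]=\E\big[e^{\lambda A_t}\big].
\end{equation}

\subsection{Monotone functions}
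We use Harris's inequality: bounded functions which are monotone in the same direction are nonnegatively correlated under a product measure. We also use its one-site version. If $F$ is increasing, and $W\geq0$ does not depend on $\eta(x)$, then
\begin{equation}
\label{eq:onesite}
\nu\big(F\,(\eta(x)-\rho)\,W\big)\geq0.
\end{equation}
The inequality is reversed if $F$ is decreasing.

By Harris's inequality, a probability $\mu$ with an increasing density with respect to $\nu$ dominates $\nu$ stochastically. So $\eta\sim\mu$ and $\xi\sim\nu$ can be coupled with $\eta\geq\xi$. For a decreasing density, they can be coupled with $\eta\leq\xi$. See \cite[Chapter II]{Liggett}.

\subsection{Perron eigenvalues}
\label{sec:perron}
The eigenvalue $\Lambda_B(W)$ is the exponential growth rate of $e^{t(L_B+W)}1$. The Donsker--Varadhan formula \cite{DV} states that
\begin{equation}
\label{eq:variational}
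\Lambda_B(W)=\max_\mu\{\mu(W)-J_B(\mu)\}.
\end{equation}
The maximum is attained at the measure proportional to $uu^*\nu$, where $u$ and $u^*$ are the positive eigenfunctions of $L_B+W$ and $L_B^*+W$. The functional $J_B$ is convex, lower semicontinuous and bounded. Hence $I_B$ and $\lambda\mapsto\Lambda_B(\lambda V)$ are convex conjugates.

Up to a constant factor, $u=\lim_{t\to\infty}e^{-t\Lambda_B(W)}e^{t(L_B+W)}1$, and similarly for $u^*$. So, by the Feynman--Kac formula and Section \ref{sec:graphical}, if $W$ is monotone then $u$ and $u^*$ are monotone in the same direction as $W$. In particular, {\it the maximizer in \eqref{eq:variational} then has a monotone density with respect to $\nu$.}

\subsection{The Dirichlet form}
We extend a probability $\mu$ on $\Omega_B$ to $\Omega$ by taking its product with $\nu$ outside $B$. By \eqref{eq:LB}, $\mu(L_Bu/u)=\mu(Lu/u)$ for positive $u$ on $\Omega_B$. With $F=d\mu/d\nu$, let
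\[
D_{x,y}=\nu\Big(\big(\sqrt{F(\eta^{x,y})}-\sqrt{F(\eta)}\big)^2\Big),\qquad
\cD(\mu)=\sum_{x,y}p(y-x)D_{x,y}.
\]
Since $D_{x,y}=D_{y,x}$, the form $\cD$ is the same for $p$, $p^*$ and $p^{\rm s}$. We have $\cD(\mu)=-4\nu(\sqrt F\,L\sqrt F)$. Taking $u=\sqrt F+\epsilon$ in \eqref{eq:DV}, and letting $\epsilon\downarrow0$, gives
\begin{equation}
\label{eq:DJ}
\cD(\mu)\leq4J_B(\mu).
\end{equation}

For bounded $W$, let $\nabla_{x,y}W(\eta)=W(\eta^{x,y})-W(\eta)$. As $\nu$ is exchangeable, $\mu(\nabla_{x,y}W)=-\frac12\nu(\nabla_{x,y}W\,\nabla_{x,y}F)$. Factor $\nabla_{x,y}F$ as a difference of squares and apply the Schwarz inequality to get
\begin{equation}
\label{eq:swap}
|\mu(\nabla_{x,y}W)|\leq\Big\{D_{x,y}\;\mu\big((\nabla_{x,y}W)^2\big)\Big\}^{1/2}.
\end{equation}

\subsection{The mean current}
For a finitely supported $\varphi:\Z^d\to\R$, let $P\varphi(x)=\sum_yp(y-x)\varphi(y)$, and let
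\[
\cE(\varphi)=\sum_{x,y}p(y-x)(\varphi(y)-\varphi(x))^2=2\sum_x\varphi(x)(\varphi-P\varphi)(x).
\]
For a probability $\mu$ on $\Omega_B$, define
\begin{align*}
\cC_\mu(\varphi)&=\sum_{x,y}p(y-x)\,\mu\big(\eta(x)(1-\eta(y))\big)\,(\varphi(y)-\varphi(x)),\\
j(x)&=\mu\big(\eta(x)(1-\eta(x+\ee))\big)-\rho(1-\rho).
\end{align*}
The next lemma compares the mean current with that of independent walks having density $j$. It is used for both transient and recurrent $p$, and is proved in Section \ref{sec:current}.

\begin{lem}
\label{lem:current}
For every $p$, $B$, $\mu$ and $\varphi$ as above,
\[
\Big|\cC_\mu(\varphi)-\sum_{x\in B}j(x)(P\varphi-\varphi)(x)\Big|
\leq\Big\{\frac{10}{p(\ee)}\,\cE(\varphi)\,\cD(\mu)\Big\}^{1/2}.
\]
If $p$ is transient, then also
\begin{equation}
\label{eq:flux}
\sup_{z\in\Z^d}|j(z)|\leq C\sqrt{J_B(\mu)}.
\end{equation}
\end{lem}

\subsection{The cost of changing the density}
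The following estimate, uniform in $B$, is the main ingredient of the upper bounds. It is proved in Section \ref{sec:density}.

\begin{prop}
\label{prop:density}
Suppose $p$ is transient. If a probability $\mu$ on $\Omega_B$ has a monotone density with respect to $\nu$, then
\[
\max_x|\mu(\eta(x))-\rho|\leq C\,J_B(\mu)^{1/\beta}.
\]
\end{prop}

\section{Lower bounds}
\label{sec:lower}
We prove Theorem \ref{thm:rate}, Theorem \ref{thm:recurrent} and Proposition \ref{prop:order} in turn.

\subsection{Proof of Theorem \ref{thm:rate}}
The proof has four steps.

\step{1}
Let $\phi,\psi\geq0$ be locally bounded functions on $\R$, monotone in the same direction. Given $\eta_s$, the variables $A_s$ and $A_{s+t}-A_s$ are independent. The second is computed from the $p$-process started at $\eta_s$, and the first from the $p^*$-process started at $\eta_s$. Both processes preserve order. So the conditional expectations of $\phi(A_s)$ and $\psi(A_{s+t}-A_s)$ are functions of $\eta_s$ which are monotone in the same direction. By Harris's inequality,
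\begin{equation}
\label{eq:super}
\E\big[\phi(A_s)\psi(A_{s+t}-A_s)\big]\geq\E[\phi(A_s)]\,\E[\psi(A_t)].
\end{equation}
The same holds for $\E^B$.

Thus $\log\E[e^{\lambda A_t}]$ is superadditive in $t$, and its absolute value is at most $C|\lambda|t$. Fekete's lemma gives the existence of $\Lambda(\lambda)$ and the first equality in \eqref{eq:pressure}. In the same way,
\begin{equation}
\label{eq:supB}
\Lambda_B(\lambda V)=\sup_{t>0}\frac1t\log\E^B\big[e^{\lambda A_t}\big].
\end{equation}

\step{2}
We claim that, for $U\subset B\subset B'$,
\begin{equation}
\label{eq:censor}
\E^B\big[e^{\lambda A_t}\big]\leq\E^{B'}\big[e^{\lambda A_t}\big].
\end{equation}
For $f$ on $\Omega_B$, let $\partial_xf$ be the change in $f$ when $\eta(x)$ goes from $0$ to $1$. The two generators differ only through jumps between $B$ and $B'\setminus B$, and
\begin{equation}
\label{eq:difference}
(L_{B'}-L_B)f=\sum_{x\in B}\ \sum_{y\in B'\setminus B}(\eta(y)-\rho)
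\big[p(x-y)(1-\eta(x))+p(y-x)\eta(x)\big]\partial_xf.
\end{equation}
Let $f_s=e^{s(L_B+\lambda V)}1$ and $f_s^*=e^{s(L_{B'}^*+\lambda V)}1$. Then $\nu(f_s^*f_{t-s})$ equals the left side of \eqref{eq:censor} at $s=0$, and the right side at $s=t$. Also,
\[
\frac{d}{ds}\,\nu(f_s^*f_{t-s})=\nu\big(f_s^*\,(L_{B'}-L_B)f_{t-s}\big).
\]
If $\lambda\geq0$, then $f_s^*$ is increasing, while $\partial_xf_{t-s}$ is nonnegative and does not depend on $\eta(y)$. By \eqref{eq:onesite}, each term of \eqref{eq:difference} contributes a nonnegative amount. If $\lambda\leq0$, both signs are reversed, and the conclusion is the same. This proves \eqref{eq:censor}.

By \eqref{eq:supB}, \eqref{eq:censor} and \eqref{eq:localize}, $\Lambda_B(\lambda V)$ is nondecreasing in $B$, and
\[
\sup_B\Lambda_B(\lambda V)=\sup_{t>0}\ \sup_B\frac1t\log\E^B\big[e^{\lambda A_t}\big]=\Lambda(\lambda).
\]
This completes the proof of \eqref{eq:pressure}.

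\step{3}
By Jensen's inequality, $\Lambda(\lambda)\geq\lambda\bar v$. So $I(\bar v)=0$, and for $a\geq\bar v$ the supremum defining $I(a)$ may be restricted to $\lambda\geq0$. By \eqref{eq:pressure} and Chebyshev's inequality, for every $t>0$,
\begin{equation}
\label{eq:chernoff}
\P(A_t\geq at)\leq e^{-tI(a)}\ \ (a\geq\bar v),\qquad
\P(A_t\leq at)\leq e^{-tI(a)}\ \ (a\leq\bar v).
\end{equation}

If $U$ is initially full and no arrow leaves a site of $U$ during $[0,t]$, then $A_t=v_+t$. Hence $\P(A_t\geq at)\geq(\rho e^{-t})^{|U|}$ for $a\leq v_+$. Apply \eqref{eq:super} to indicators of half-lines. It shows that
\[
I^+(a)=-\lim_{t\to\infty}\frac1t\log\P(A_t\geq at)
\]
exists and lies in $[0,|U|]$ for $a\leq v_+$. Splitting $[0,t]$ into intervals of lengths $\theta t$ and $(1-\theta)t$, it also shows that the nondecreasing function $I^+$ is convex.

For $\lambda\geq0$, we have
\[
\Lambda(\lambda)=\sup_{a\leq v_+}\{\lambda a-I^+(a)\}.
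\]
Indeed, `$\geq$' is Chebyshev's inequality, and `$\leq$' follows by dividing the range $[v_-,v_+]$ of $A_t/t$ into finitely many short intervals. At each $a<v_+$, the function $I^+$ has a nonnegative subgradient. Therefore $I^+(a)=\sup_{\lambda\geq0}\{\lambda a-\Lambda(\lambda)\}$, which equals $I(a)$ if $a\geq\bar v$. This is the first line of \eqref{eq:tails}. The second is proved in the same way, with $U$ initially empty and no arrow entering a site of $U$.

These lower bounds and \eqref{eq:chernoff} give $I\leq|U|$ on $[v_-,v_+]$. Being convex and lower semicontinuous, $I$ is continuous on this interval. It is infinite elsewhere, since $\Lambda(\lambda)\leq\max(\lambda v_-,\lambda v_+)$.

\step{4}
By Step 2 and convex duality, $I_B$ is nonincreasing in $B$. So $\inf_BI_B$ is convex and finite on $[v_-,v_+]$. Its conjugate is $\sup_B\Lambda_B(\lambda V)=\Lambda(\lambda)$. Hence $I$ is the lower semicontinuous envelope of $\inf_BI_B$, and the two functions agree on $(v_-,v_+)$. This is \eqref{eq:formula}. \qed

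\subsection{Proof of Theorem \ref{thm:recurrent}: recurrent $p$}
Fix $\lambda\in\R$ and $r\in(0,1)$, and put $W=\lambda V$. We show that $\Lambda(\lambda)\geq\nu_r(W)$. Letting $r\to0$ and $r\to1$ then gives $\Lambda(\lambda)=\max(\lambda v_-,\lambda v_+)$, which is the claim. In this proof, constants may depend on $r$.

\step{1}
For $B\supset U$, let $h(x)$ be the probability that the $p^*$-walk from $x$ reaches $U$ before leaving $B$. Let $P^*$ be the transition operator of this walk. Then $h=1$ on $U$, $h=0$ off $B$, and $P^*h=h$ on $B\setminus U$. Set
\[
\mathrm{cap}_B=\sum_{x\in U}(h-P^*h)(x).
\]
The term at $x$ is the probability of leaving $B$ before returning to $U$. Since $p^*$ is recurrent, $\mathrm{cap}_B\to0$ as $B\uparrow\Z^d$. Also, $\cE(h)=2\,\mathrm{cap}_B$, as $\cE$ is the same for $p$ and $p^*$.

Let
\[
\varphi=h\log\frac{r(1-\rho)}{(1-r)\rho},\qquad G(\eta)=\exp\Big\{\sum_x\varphi(x)\eta(x)\Big\}.
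\]
The probability proportional to $G\nu$ is a product measure with density $r$ on $U$. Let $u$ be the positive eigenfunction of $L_B+W$, let $w=\sqrt u$, and let $\mu$ be the probability proportional to $Gw\nu$. The functions $w$ and $W$ are monotone in the same direction. So, by Harris's inequality,
\begin{equation}
\label{eq:rec1}
\mu(W)\geq\nu_r(W).
\end{equation}

\step{2}
Write $\theta_{x,y}=w(\eta^{x,y})/w(\eta)$, and define
\[
\Gamma(\eta)=\sum_{x,y}p(y-x)\eta(x)(1-\eta(y))(\theta_{x,y}-1)^2.
\]
Since $\theta^2-1=(\theta-1)^2+2(\theta-1)$, we have $Lu/u=\Gamma+2Lw/w$. Now $\mu(Lu/u)=\Lambda_B(W)-\mu(W)$, and
\[
\mu\Big(\frac{Lw}{w}\Big)=\frac{\nu(G\,Lw)}{\nu(Gw)}=\frac{\nu(w\,L^*G)}{\nu(Gw)}=\mu\Big(\frac{L^*G}{G}\Big).
\]
Therefore,
\begin{equation}
\label{eq:rec2}
\Lambda_B(W)=\mu(W)+\mu(\Gamma)+2\mu(L^*G/G).
\end{equation}

\step{3}
As $e^s-1\geq s$, the term $\mu(L^*G/G)$ is at least $\cC_\mu(\varphi)$, computed with $p^*$ in place of $p$. Apply Lemma \ref{lem:current} to $p^*$. Since $|j|\leq1$ and $\sum_{x\in B}|P^*h-h|(x)=\mathrm{cap}_B$, we obtain
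\begin{equation}
\label{eq:rec3}
\mu(L^*G/G)\geq-C\,\mathrm{cap}_B-C\sqrt{\mathrm{cap}_B\,\cD(\mu)}.
\end{equation}
By the exchangeability of $\nu$,
\[
D_{x,y}=2\mu\Big(\eta(x)(1-\eta(y))\big(e^{(\varphi(y)-\varphi(x))/2}\sqrt{\theta_{x,y}}-1\big)^2\Big).
\]
Here $|\varphi|\leq C$ and $|\sqrt\theta-1|\leq|\theta-1|$. So the square is at most $C(\theta_{x,y}-1)^2+C(\varphi(y)-\varphi(x))^2$. Summing,
\begin{equation}
\label{eq:rec4}
\cD(\mu)\leq C\big(\mu(\Gamma)+\mathrm{cap}_B\big).
\end{equation}

Insert \eqref{eq:rec1}, \eqref{eq:rec3} and \eqref{eq:rec4} into \eqref{eq:rec2}. The term $\mu(\Gamma)$ absorbs the square root, and we get $\Lambda_B(W)\geq\nu_r(W)-C\,\mathrm{cap}_B$. Now let $B\uparrow\Z^d$ and use \eqref{eq:pressure}. \qed

\subsection{Proof of Proposition \ref{prop:order}}
By \eqref{eq:pressure}, $\Lambda(\lambda)\geq\log\E[e^{\lambda A_1}]$. So $I$ is at most the Cram\'er transform of $A_1$. This variable is bounded, has mean $\bar v$, and takes each of the values $v_\pm$ with positive probability. Its Cram\'er transform is therefore $O((a-\bar v)^2)$ near $\bar v$. Since $I\leq|U|$ on $[v_-,v_+]$, the first claim follows.

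For \eqref{eq:cubic}, we change only the initial profile and let the entropy solution carry the deviation, as is done for a tagged particle in \cite{SV}. By reflection and the particle-hole symmetry, assume $\gamma>0$ and $a<1/2$. Fix $\delta>0$, and let $R=\gamma(1-2a)+\delta$. Let $\rho_0$ equal $a$ on $[-R,\delta]$ and $1/2$ elsewhere. Let $Q_t$ be the law of the process started from the product measure with densities $\rho_0(x/t)$.

By the hydrodynamic limit \cite{Rezakhanlou}, under $Q_t$ the measure $t^{-1}\sum_x\eta_{ts}(x)\delta_{x/t}$ converges vaguely in probability to $\varrho(s,y)dy$. Here $\varrho$ is the entropy solution of
\[
\partial_s\varrho+\gamma\,\partial_y\{\varrho(1-\varrho)\}=0,\qquad\varrho(0,\cdot)=\rho_0.
\]
The jump at $-R$ opens into a fan whose right edge has speed $\gamma(1-2a)$. The jump at $\delta$ is a shock with speed $\gamma(1/2-a)>0$. Hence $\varrho=a$ on $[0,1]\times(-\delta,\delta)$.

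Let $\tilde A_t$ be the average of $\int_0^t\eta_s(x)ds$ over $|x|\leq\delta t$. Then $E_{Q_t}[\tilde A_t]/t\to a$. By translation invariance, Jensen's inequality and the entropy inequality,
\[
\log\E\big[e^{\lambda A_t}\big]\geq\log\E\big[e^{\lambda\tilde A_t}\big]\geq\lambda E_{Q_t}[\tilde A_t]-H(Q_t|\P).
\]
The relative entropy $H(Q_t|\P)$ equals $t(R+\delta)\mathcal H+O(1)$, where $\mathcal H$ is the expression in braces in \eqref{eq:cubic}. Thus $\lambda a-\Lambda(\lambda)\leq(R+\delta)\mathcal H$ for all $\lambda$. Let $\delta\downarrow0$. \qed

\section{Upper bounds}
\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:transient}: transient $p$}
Let $B\supset U$ and $\lambda\in\R$. Let $\mu$ be the maximizer in \eqref{eq:variational} for $W=\lambda V$. By Section \ref{sec:perron}, it has a monotone density, so it has an ordered coupling with $\nu$. In this coupling, the two configurations differ at $x$ with probability $|\mu(\eta(x))-\rho|$. Proposition \ref{prop:density} then gives
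\[
|\mu(V)-\bar v|\leq(v_+-v_-)\sum_{x\in U}|\mu(\eta(x))-\rho|\leq C\,J_B(\mu)^{1/\beta}.
\]
Consequently,
\[
\Lambda_B(\lambda V)-\lambda\bar v\leq\sup_{J\geq0}\big\{C|\lambda|J^{1/\beta}-J\big\}\leq C|\lambda|^{\beta/(\beta-1)}.
\]
The bound is uniform in $B$, so it holds for $\Lambda(\lambda)-\lambda\bar v$ by \eqref{eq:pressure}. Taking convex conjugates gives \eqref{eq:lowerI}.

The bound for closed sets follows from \eqref{eq:chernoff}, as $I$ is monotone on each side of $\bar v$. By \eqref{eq:lowerI} and convexity, $I$ is strictly increasing on $[\bar v,v_+]$. So, for $\bar v<a<a'<v_+$, \eqref{eq:tails} gives
\[
\lim_{t\to\infty}\frac1t\log\P(at\leq A_t<a't)=-I(a).
\]
The analogous statement holds below $\bar v$. Since $I$ is continuous on $[v_-,v_+]$, the infimum of $I$ over an open set does not change if the three points $v_-,\bar v,v_+$ are removed. This gives the bound for open sets. \qed

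\subsection{Proof of Corollary \ref{cor:general}}
Suppose $V$ depends on the sites of $U$. For $M$ large, $V_2=M\sum_{x\in U}\eta(x)$ and $V_1=V+V_2$ are both increasing and nonconstant. Apply \eqref{eq:chernoff} and \eqref{eq:lowerI} to each of them, with $\epsilon/2$ in place of $\epsilon$. This gives the tail bound, and integrating it gives the variance bound. For the last claim, let $V$ be the indicator of the event and take $\epsilon=\nu(V)$. \qed

\section{Proof of Lemma \ref{lem:current}: the mean current}
\label{sec:current}

\step{1}
For $x\neq y$, define $r(x,y)$ by
\[
\mu\big(\eta(x)(1-\eta(y))\big)=\rho(1-\rho)+j(x)\one(x\in B)+r(x,y).
\]
Suppose $x\in B$. If $y=x+\ee$, then $r(x,y)=0$. Otherwise, the transpositions $(x,x+\ee)$, $(x,y)$, $(x,x+\ee)$, applied in this order, turn $\eta(x)(1-\eta(y))$ into $\eta(x)(1-\eta(x+\ee))$. Three applications of \eqref{eq:swap} give
\begin{equation}
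\label{eq:r}
|r(x,y)|\leq2\sqrt{D_{x,x+\ee}}+\sqrt{D_{x,y}}.
\end{equation}
Suppose $x\notin B$. Then $\eta(x)$ has mean $\rho$ and is independent of $\eta(y)$. So $r(x,y)=\rho\,\mu(\eta(x)-\eta(y))$, and \eqref{eq:r} holds again by \eqref{eq:swap}. Hence,
\begin{equation}
\label{eq:rsum}
\sum_{x,y}p(y-x)r(x,y)^2\leq8\sum_xD_{x,x+\ee}+2\cD(\mu)\leq\frac{10}{p(\ee)}\cD(\mu).
\end{equation}
The constant $\rho(1-\rho)$ does not contribute to $\cC_\mu(\varphi)$, because $\sum_x(P\varphi-\varphi)(x)=0$. The first claim now follows from the Schwarz inequality and \eqref{eq:rsum}.

\step{2}
Let $p$ be transient. Let $g<\infty$ be the expected number of visits of the walk to its starting point, and write $J=J_B(\mu)$. As $|j|\leq1$, we may assume $J\leq1$. If $z\notin B$, then $j(z)=r(z,z+\ee)$, and \eqref{eq:flux} follows from \eqref{eq:rsum} and \eqref{eq:DJ}.

If $z\in B$, let $\varphi(x)$ be the expected number of visits to $z$ by the $p$-walk from $x$ before it leaves $B$. Then $\varphi=0$ off $B$, and $\varphi-P\varphi=\one_{\{z\}}$ on $B$. Also, $0\leq\varphi\leq g$ and $\cE(\varphi)=2\varphi(z)\leq2g$.

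Take $u=\exp\{\kappa\sum_x\varphi(x)\eta(x)\}$ in \eqref{eq:DV}, with $0<|\kappa|\leq1/g$. Since $e^s-1\leq s+s^2$ for $|s|\leq1$,
\[
-J\leq\mu(Lu/u)\leq\kappa\,\cC_\mu(\varphi)+2g\kappa^2.
\]
Using both signs of $\kappa$, we get $|\cC_\mu(\varphi)|\leq J/|\kappa|+2g|\kappa|$. Choose $|\kappa|=\sqrt J/g$, or let $\kappa\to0$ if $J=0$, to obtain $|\cC_\mu(\varphi)|\leq(g+2)\sqrt J$.

On the other hand, Step 1 and \eqref{eq:DJ} give $|\cC_\mu(\varphi)+j(z)|\leq C\sqrt J$. Together, these bounds prove \eqref{eq:flux}. \qed

\section{Proof of Proposition \ref{prop:density}: the cost of changing the density}
\label{sec:density}
In this section $p$ is transient and $J=J_B(\mu)$. Given a base point $z$, we work along a line. We write
\[
\eta_i=\eta(z+i\ee),\qquad D_i=D_{z+i\ee,\,z+(i+1)\ee},\qquad\eta^K=\frac1K\sum_{i=1}^K\eta_i,
\]
so that subscripts now denote positions rather than times. By \eqref{eq:DJ} and \eqref{eq:swap},
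\begin{equation}
\label{eq:line}
\sum_iD_i\leq CJ\qquad\text{and}\qquad|\mu(\eta_{i+1}-\eta_i)|\leq\sqrt{D_i}.
\end{equation}
We also note that
\begin{equation}
\label{eq:optK}
\inf_{K\geq1}\,(K^{-1}+KJ)\leq3\sqrt J\qquad\text{for }J\leq1.
\end{equation}

\subsection{Density one half}
The first lemma does not require a monotone density. Its proof uses a decomposition of the type found in the second order Boltzmann--Gibbs principle \cite{GJS}.

\begin{lem}
\label{lem:half}
Let $\rho=1/2$. For every $\mu$ on $\Omega_B$, every $z$, and every $K\geq1$,
\[
\mu\big((\eta^K-1/2)^2\big)\leq C(K^{-1}+KJ).
\]
\end{lem}

\begin{proof}
Let $\bar\eta_i=\eta_i-1/2$. Then
\[
\eta_i(1-\eta_{i+1})=\tfrac14+\tfrac12(\eta_i-\eta_{i+1})-\bar\eta_i\bar\eta_{i+1}.
\]
By \eqref{eq:flux} and \eqref{eq:line}, $|\mu(\bar\eta_i\bar\eta_{i+1})|\leq C\sqrt J$ for all $i$.

Let $N_n=\sum_{i=1}^n\bar\eta_i$ and $X=\max_{n\leq K}\mu(N_n^2)$. For $i<l$, write $\bar\eta_l=\bar\eta_{i+1}+\sum_{k=i+1}^{l-1}(\eta_{k+1}-\eta_k)$. Expanding the square,
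\[
N_n^2=\frac n4+2\sum_{i=1}^{n-1}(n-i)\bar\eta_i\bar\eta_{i+1}+2\sum_{k=2}^{n-1}(n-k)N_{k-1}(\eta_{k+1}-\eta_k).
\]
The variable $N_{k-1}$ does not involve $\eta_k$ or $\eta_{k+1}$. So \eqref{eq:swap}, with $W=N_{k-1}\eta_k$, gives $|\mu(N_{k-1}(\eta_{k+1}-\eta_k))|\leq\sqrt{D_kX}$. By \eqref{eq:line} and the Schwarz inequality,
\[
X\leq\frac K4+CK^2\sqrt J+CK^{3/2}\sqrt{JX}.
\]
As $2K^2\sqrt J\leq K+K^3J$, we conclude that $X\leq C(K+K^3J)$. Divide by $K^2$.
\end{proof}

\subsection{Long jams}
The next bound transfers Lemma \ref{lem:half} to lower densities.

\begin{lem}
\label{lem:jam}
Let $\rho<1/2$ and $b=3/4-\rho/2$, so that $1/2<b<1-\rho$. For every $\mu$ on $\Omega_B$, every $z$, and every $K\geq1$,
\[
\mu(\eta^K\geq b)\leq C(K^{-1}+KJ).
\]
\end{lem}

\begin{proof}
We indicate the reservoir density by a superscript. Let
\[
\Phi^\rho=\nu_\rho\big(\eta^K\geq b\,\big|\,\eta(x),x\in B\big).
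\]
This is an increasing function on $\Omega_B$, and $\Phi^\rho\leq\Phi^{1/2}$. The coupling in Section \ref{sec:graphical} is monotone in the reservoir density. Hence, for $\kappa>0$,
\[
\Lambda_B^\rho(\kappa\Phi^\rho)\leq\Lambda_B^{1/2}(\kappa\Phi^{1/2}).
\]
By Lemma \ref{lem:half} and Chebyshev's inequality, there is a constant $C_1$ such that every $\mu'$ on $\Omega_B$ satisfies
\[
\mu'(\Phi^{1/2})\leq C_1\big(K^{-1}+KJ_B^{1/2}(\mu')\big),
\]
where $J_B^{1/2}$ denotes the functional \eqref{eq:DV} at density $1/2$. Choose $\kappa=1/(C_1K)$. Then \eqref{eq:variational} at density $1/2$ gives $\Lambda_B^{1/2}(\kappa\Phi^{1/2})\leq K^{-2}$. Using \eqref{eq:variational} again, now at density $\rho$,
\[
\kappa\,\mu(\eta^K\geq b)=\kappa\,\mu(\Phi^\rho)\leq J+K^{-2}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof when $\rho=1/2$}
We may assume $J\leq1$. By \eqref{eq:line},
\[
|\mu(\eta_0-\eta^K)|\leq\sum_{i=0}^{K-1}\sqrt{D_i}\leq C\sqrt{KJ}.
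\]
With Lemma \ref{lem:half}, this gives $|\mu(\eta(z))-1/2|\leq C(K^{-1}+KJ)^{1/2}$ for all $K$. By \eqref{eq:optK}, the left side is at most $CJ^{1/4}$.

Suppose in addition that $p^{\rm s}$ is transient. The function $f(x)=\mu(\eta(x))-\rho$ has finite support. By \eqref{eq:swap} and \eqref{eq:DJ}, $\cE(f)\leq\cD(\mu)\leq4J$. The form $\cE$ is the same for $p$ and $p^{\rm s}$, and transience of the symmetric walk gives $f(z)^2\leq C\cE(f)$. Thus $|f(z)|\leq C\sqrt J$.

\subsection{Conclusion of the proof when $\rho\neq1/2$}
The holes perform an exclusion process with the transient jump law $p^*$, so we may assume $\rho<1/2$. We may also assume $J\leq1$. Let $b$ be as in Lemma \ref{lem:jam}.

Let $\sigma=1$ if $d\mu/d\nu$ is increasing, and $\sigma=-1$ otherwise. By \eqref{eq:onesite}, $\sigma(\mu(\eta(x))-\rho)\geq0$ for all $x$. Let $m$ be the maximum of these numbers, and choose the base point $z$ where it is attained. For functions $W$ of $\eta_1,\eta_2,\ldots$, define
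\[
\tilde\mu(W)=\sigma\,\mu\big((\eta_0-\rho)W\big).
\]
Then $\tilde\mu(1)=m$. By \eqref{eq:onesite},
\begin{equation}
\label{eq:positive}
0\leq\tilde\mu(W)\leq\mu(W)\qquad\text{for }W\geq0.
\end{equation}
We bound $\tilde\mu(\eta_1)$ from below using the flux, and from above using a queue.

\step{1}
Write $\eta_0(1-\eta_1)=(\eta_0-\rho)(1-\eta_1)+\rho(1-\eta_1)$. By \eqref{eq:line}, $\mu(\eta_1)-\rho=\sigma m+O(\sqrt J)$. Taking expectations,
\[
j(z)=\sigma\big\{(1-\rho)m-\tilde\mu(\eta_1)\big\}+O(\sqrt J).
\]
So \eqref{eq:flux} gives
\begin{equation}
\label{eq:below}
\tilde\mu(\eta_1-b)\geq(1-\rho-b)\,m-C\sqrt J.
\end{equation}

\step{2}
Fix $K\geq1$, and let $S_n=\sum_{i=1}^n(\eta_i-b)$, with $S_0=0$. For $\xi\in\{0,1\}^K$, let
\[
q(\xi)=\max_{0\leq n\leq K}\ \sum_{i=1}^n(\xi_i-b),
\]
which is the workload in Lindley's queueing recursion. For $1\leq i\leq K$, move the $i$th coordinate to the end, and define
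\[
Q_i=q(\eta_1,\ldots,\eta_{i-1},\eta_{i+1},\ldots,\eta_K,\eta_i).
\]
In particular, $Q_K=\max_{0\leq n\leq K}S_n$. We claim that
\begin{equation}
\label{eq:lindley}
\eta_1-b\leq Q_K-Q_1+\one(\eta^K\geq b).
\end{equation}
If the maximum in $Q_1$ is attained at some $n<K$, then $Q_K\geq S_{n+1}=\eta_1-b+Q_1$. Otherwise $Q_1=S_K\geq0$, so that $\eta^K\geq b$ and $Q_K\geq Q_1$. In both cases \eqref{eq:lindley} holds.

\step{3}
Let $\tau=\max\{0\leq n\leq K:S_n\geq-1\}$. For $1\leq i<K$, the function $Q_{i+1}$ is obtained from $Q_i$ by interchanging $\eta_i$ and $\eta_{i+1}$. The partial sums defining $Q_i$ and $Q_{i+1}$ agree for $n<i$ and for $n=K$. For $i\leq n<K$, they are
\[
S_{n+1}-(\eta_i-b)\qquad\text{and}\qquad S_{n+1}-(\eta_{i+1}-b).
\]
These differ by at most $1$. If $\tau\leq i$, both are negative, and so do not affect the maxima. Hence $|Q_{i+1}-Q_i|\leq\one(\tau>i)$.

Apply \eqref{eq:swap} to $W=(\eta_0-\rho)Q_i$, and sum over $i$. By \eqref{eq:line} and the Schwarz inequality,
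\begin{equation}
\label{eq:telescope}
|\tilde\mu(Q_K-Q_1)|\leq\sum_{i=1}^{K-1}\sqrt{D_i\,\mu(\tau>i)}\leq C\sqrt{J\,\mu(\tau)}.
\end{equation}

\step{4}
To bound $\mu(\tau)$, couple $\eta\sim\mu$ and $\xi\sim\nu$ so that $\sigma\eta\geq\sigma\xi$. The number of discrepancies $\Delta=\sum_{i=1}^K|\eta_i-\xi_i|$ has mean at most $Km$. Let $\delta=(b-\rho)/2$, and let
\[
M=\sup_{n\geq0}\ \sum_{i=1}^n(\xi_i-\rho-\delta).
\]
This is the maximum of a random walk with bounded steps and negative drift, so its mean is a finite constant. Since $-1\leq S_\tau\leq\Delta+M-\delta\tau$, we obtain
\begin{equation}
\label{eq:tau}
\mu(\tau)\leq C(1+Km).
\end{equation}

\step{5}
By \eqref{eq:positive}, we may apply $\tilde\mu$ to both sides of \eqref{eq:lindley}, and bound the last term by $\mu(\eta^K\geq b)$. With \eqref{eq:below}, \eqref{eq:telescope}, \eqref{eq:tau} and Lemma \ref{lem:jam}, this yields
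\[
(1-\rho-b)\,m\leq C\sqrt J+C\sqrt{KJm}+C(K^{-1}+KJ).
\]
Since $1-\rho-b>0$, the middle term can be absorbed, and $m\leq C(\sqrt J+K^{-1}+KJ)$ for every $K$. By \eqref{eq:optK}, $m\leq C\sqrt J$. This completes the proof of Proposition \ref{prop:density}. \qed

\end{document}
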